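\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mysim}{{\sim}}
\newcommand{\ord}{\mathit{order}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Minimum Model Semantics for Negation-as-Failure\\ with the Fewest Truth Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rondogiannis and Wadge proved that, over a domain of $\aleph_1$ truth values, every normal logic
program has a least model in a program-independent ordering, and that this model collapses to the
well-founded one. We determine how far the domain can be reduced. For programs over a set $B$ of
atoms, exactly $|B|+2$ truth values are necessary and sufficient. In particular, the theorem holds
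for all countable programs over one countable and computable domain, with the original connectives
and an arithmetical ordering, and no finite domain will do. If the least model must also be a
fixpoint of the immediate consequence operator, the exact number is $n+2$ for $n$ atoms and
$\kappa^+$ for an infinite number $\kappa$ of atoms. For finite first-order programs, however, a
computable domain preserves the fixpoint property too. Finally, we find the least number of
interpretations that a minimum model semantics on $n$ atoms can have, whatever its notion of
satisfaction: it is the number of non-empty chains of subsets of an $n$-element set.
\end{abstract}

\section{Introduction}
A definite logic program denotes its least Herbrand model, and two truth values are enough to say
so. Rondogiannis and Wadge~\cite{RW05} recovered this picture in the presence of
negation-as-failure. They showed that every normal program has a least model in an ordering that
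does not depend on the program, and that the model collapses to the well-founded
model~\cite{vGRS91}. The price is a large truth domain, with a true value $T_\alpha$ and a false
value $F_\alpha$ for each countable ordinal $\alpha$. They argue informally that all these values
are needed, but they prove no lower bound.

This paper determines the exact price. Our contributions are the following:
\begin{itemize}
\item We prove the minimum model theorem with $|B|+2$ truth values, where $B$ is the set of atoms.
For countable programs this replaces $\aleph_1$ by $\aleph_0$. The connectives stay the same, the
domain is computable, and the ordering of interpretations is arithmetical. For $n$ atoms it
replaces the $2n+1$ values that occur in the minimum models of~\cite{RW05} by $n+2$.

\item We prove that $|B|+2$ is optimal. The lower bound covers every logic in which the
satisfaction of a clause is determined by the values of its atoms, and every ordering of
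interpretations. For finite $B$ we also give an exact bound that does not need this assumption on
satisfaction.

\item We identify what the uncountable domain is needed for. It is forced if the least model of
every countable program is to be a fixpoint of the immediate consequence operator $T_P$. For
finite first-order programs even this property can be kept over a computable domain.
\end{itemize}
Section~\ref{problem} states the problem and the main theorem, and reviews earlier work.
Section~\ref{approach} explains the idea. Section~\ref{scales} defines models over an arbitrary
scale of levels, and Section~\ref{shapes} orders them. Section~\ref{construction} constructs the
minimum models, and Section~\ref{lower} proves the lower bounds. Section~\ref{discussion} closes
with some remarks and open questions.

\section{The Problem of Counting Truth Values}\label{problem}
We first make precise what is being counted, and then describe what was known.

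\subsection{The Problem}
Fix a non-empty set $B$ of atoms. A \emph{clause} has the form
$p\leftarrow q_1,\ldots,q_k,\mysim r_1,\ldots,\mysim r_m$ with $k,m\geq 0$, and a \emph{program}
is any set of clauses. A \emph{finite first-order program} is a finite normal program with
variables and function symbols. We identify it with its set of ground instances.

\begin{definition}\label{semantics}
A \emph{minimum model semantics} over $B$ consists of a set $V$ of truth values, a \emph{collapse}
$V\to\{\mathit{False},0,\mathit{True}\}$, a satisfaction relation between interpretations
$I:B\to V$ and clauses, and a partial order $\sqsubseteq$ on interpretations, such that:
\begin{enumerate}
\item satisfaction is \emph{local}: whether $I$ satisfies the above clause depends only on $k$,
$m$ and the values $I(p),I(q_1),\ldots,I(r_m)$;
\item for every program $P$, the interpretations that satisfy all its clauses (its \emph{models})
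have a $\sqsubseteq$-least member, and this collapses to the well-founded model of $P$.
\end{enumerate}
\end{definition}

The definition is deliberately liberal, since it is the setting of our lower bounds. The semantics
that we construct are of the following more familiar kind.

\begin{definition}
A minimum model semantics is a \emph{chain semantics} if $V$ is a linear order with endpoints and
with a function $\mysim:V\to V$, the value of a body is the minimum of the values of its literals
(the top value for an empty body), and a clause is satisfied when its head is at least as large as
its body. It is \emph{supported} if the least model $M$ of each program $P$ is a fixpoint of
$T_P$, that is,
\[
M(p)=\mathit{lub}\,\{M(\mathit{body})\mid (p\leftarrow \mathit{body})\in P\}
\quad\mbox{for all } p\in B.
\]
\end{definition}

In this terminology, Theorems 7.1, 7.4 and 7.6 of~\cite{RW05} give a supported chain semantics
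with $\aleph_1$ values for countable $B$. We write $M_P$ for its least model.

A truth domain is \emph{computable} if it can be coded by natural numbers so that its order, its
negation and its collapse are computable. An ordering of interpretations is \emph{arithmetical} if
it is defined by a formula of first-order arithmetic in which the two interpretations occur as
function parameters.

\begin{theorem}[Main Theorem]\label{main}
\leavevmode
\begin{enumerate}
\item The least number of truth values of a minimum model semantics over $B$ is the cardinal
$|B|+2$. It is attained by a chain semantics with order-reversing negation. For countably infinite
$B$, the domain can be taken computable and the ordering arithmetical.
\item The least number of truth values of a supported chain semantics over $B$ is $|B|+2$ if $B$
is finite, and the successor cardinal $|B|^+$ if $B$ is infinite.
\item For finite first-order programs there is a supported chain semantics with a computable
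domain and an arithmetical ordering that is invariant under renaming of atoms. Its least model is
$M_P$ itself. Over an infinite Herbrand base, no finite domain suffices for these programs.
\end{enumerate}
\end{theorem}

The upper bounds are Theorems~\ref{rw}, \ref{countable}, \ref{harrison}, \ref{uncountable}
and~\ref{finite}. The lower bounds are Theorems~\ref{lowerlocal} and~\ref{lowersupported}.

\subsection{The Existing Solutions}
The theorem of~\cite{RW05} has been extended to arbitrary first-order bodies by
L\"udecke~\cite{Lud11}, and to higher-order programs by Charalambidis, \'Esik and
Rondogiannis~\cite{CER14}. Abstract fixed point theorems that contain it were proved by \'Esik and
Rondogiannis~\cite{ER15} and by Charalambidis, Chatziagapis and Rondogiannis~\cite{CCR20}. In all
these works the levels are indexed by ordinals.

Two earlier results shrink the domain for restricted classes of programs. Cabalar, Pearce,
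Rondogiannis and Wadge~\cite{CPRW07} showed that finitely many values suffice to find the minimal
models of a given finite propositional program, even a disjunctive one. L\"udecke~\cite{Lud11}
showed that one countable ordinal bounds the levels in the least models of all finite first-order
programs. Such an ordinal cannot be computable, because the well-founded semantics of these
programs defines $\Pi^1_1$-complete sets~\cite{Sch95}. For arbitrary countable programs there is
no countable bound at all. So the infinite cases of Theorem~\ref{main} cannot be obtained by
cutting off the original domain.

Partial equilibrium logic~\cite{COP06} describes the well-founded semantics with six truth values.
It selects models through an equilibrium condition and not as least elements, so it does not
conflict with our lower bounds. We know of no earlier lower bound for minimum model semantics.

\section{The Approach}\label{approach}
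Every countable ordinal embeds in the rationals. This suggests using levels $(d,k)$, where $d$ is
rational and $k$ is a natural number, ordered lexicographically. Negation changes the sign of a
value and moves it from level $(d,k)$ to level $(d,k+1)$. Each $M_P$ can be copied into this
domain. Two things then go wrong.

The first is that new models appear, whose levels are not well-ordered.

\begin{example}\label{phantom}
Let $P$ consist of the clauses ${\tt p}_n\leftarrow\mysim{\tt p}_{n+1}$ for $n\geq 0$. Its
well-founded model leaves every atom undefined. The assignment
\[
N({\tt p}_{2j})=F_{(2^{-j-1},\,0)},\qquad N({\tt p}_{2j+1})=T_{(2^{-j-2},\,1)}
\]
is also a model. There is no first level at which $N$ differs from the intended model, so the
lexicographic ordering of~\cite{RW05} cannot compare the two.
\end{example}

The second is that an ordinal has many copies in the rationals. Two copies of $M_P$ may differ at
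a level for no reason connected with $P$.

We deal with both problems by comparing \emph{shapes}. The shape of an interpretation records
which atoms are true or false, and in what order their levels come. Two interpretations are
compared just after the largest initial part on which their shapes agree. An interpretation that
still has levels at that point, but no next one, counts as the larger. This never requires a test
of well-foundedness, which is why the ordering is arithmetical. Among the interpretations of one
shape we then prefer a canonical labelling.

The lower bounds rest on one observation. If the least model of $P$ happens to satisfy a further
clause, then it remains the least model when that clause is added. It must therefore violate every
clause whose addition would change the well-founded model, and this forces atoms to take different
values.

\section{Models over a Scale}\label{scales}
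This section sets up the logic of~\cite{RW05} over an arbitrary set of levels.

\begin{definition}
A \emph{scale} is a linear order $L$ with a least element, in which every $x$ has an immediate
successor $x+1$. The domain $V_L$ consists of $0$ and of values $F_x,T_x$ for $x\in L$, where
\[
F_x<F_y<0<T_y<T_x \quad\mbox{whenever } x<y .
\]
We put $\mysim F_x=T_{x+1}$, $\mysim T_x=F_{x+1}$ and $\mysim 0=0$. We also put
$\ord(F_x)=\ord(T_x)=x$ and $\ord(0)=\infty$, where $\infty$ is above all of $L$.
\end{definition}

Negation is order-reversing. Satisfaction is defined as in a chain semantics, and the collapse
forgets subscripts. An interpretation $I$ \emph{uses} the level $x$ if some atom has the value
$T_x$ or $F_x$. We write $I\parallel v$ for the set of atoms with value $v$, and $[I\geq v]$ for
the set of atoms with value at least $v$, and similarly for other inequalities. We write
$\overline{S}$ for $B\setminus S$. Pairs of sets of atoms are ordered by
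\[
(T,F)\leq(T',F')\quad\mbox{iff}\quad T\subseteq T'\mbox{ and }F\supseteq F'.
\]

Fix a program $P$. A set $Z$ of atoms is \emph{$S$-closed} if it contains the head of every clause
whose positive body atoms lie in $Z$ and whose negated atoms lie outside $S$. Let $\Gamma(S)$ be
the least $S$-closed set. The operator $\Gamma$ reverses inclusion. Every member of $\Gamma(S)$ is
the head of a clause with positive atoms in $\Gamma(S)$ and negated atoms outside $S$. Define
\[
X_\alpha=\Gamma(\overline{Y_{<\alpha}}),\qquad Y_\alpha=\overline{\Gamma(X_{<\alpha})},
\]
where $X_{<\alpha}=\bigcup_{\beta<\alpha}X_\beta$ and $Y_{<\alpha}=\bigcup_{\beta<\alpha}Y_\beta$.
By induction, both sequences increase and $X_\alpha\cap Y_\alpha=\emptyset$. Put
\[
\Delta_\alpha=(X_\alpha\setminus X_{<\alpha},\;Y_\alpha\setminus Y_{<\alpha}).
\]
The \emph{depth} of $P$ is the least $\delta$ with $\Delta_\delta=(\emptyset,\emptyset)$. The
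sequences are constant from $\delta$ on. The sets $X_\delta$ and $Y_\delta$ are the true and the
false atoms of the well-founded model; this is its standard construction~\cite{Prz89,vG93}.

\begin{lemma}\label{threshold}
An interpretation $I:B\to V_L$ is a model of $P$ if and only if, for every $x\in L$:
\begin{enumerate}
\item[(T)] $[I\geq T_x]$ is $\overline{[I<F_x]}$-closed, and
\item[(F)] $[I>F_x]$ is $[I>T_x]$-closed.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\mysim v\geq T_x$ iff $v<F_x$, and $\mysim v>F_x$ iff $v\leq T_x$. So (T) says that every
clause with body at least $T_x$ has head at least $T_x$, and (F) says that every clause with body
above $F_x$ has head above $F_x$. Both hold in a model. Conversely, suppose a clause has head value
$u$ and body value $w>u$. Then $w$ is true or $u$ is false. Accordingly, (T) fails at $\ord(w)$ or
(F) fails at $\ord(u)$.
\end{proof}

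\begin{lemma}\label{step}
Let $N$ be a model of $P$, and suppose that $[N>T_x]=X_{<\alpha}$ and $[N<F_x]=Y_{<\alpha}$. Then
$\Delta_\alpha\leq(N\parallel T_x,\,N\parallel F_x)$.
\end{lemma}
\begin{proof}
Condition (T) gives $X_\alpha\subseteq[N\geq T_x]$, and (F) gives
$\overline{Y_\alpha}\subseteq[N>F_x]$.
\end{proof}

Let $\kappa=\max(|B|,\aleph_0)$. Every depth is below $\kappa^+$. Over the scale $\kappa^+$, define
$M_P$ by $(M_P\parallel T_\alpha,\,M_P\parallel F_\alpha)=\Delta_\alpha$, with value $0$ on the
remaining atoms. It uses exactly the levels below $\delta$, and it collapses to the well-founded
model. For interpretations over this scale, $I\sqsubset_\infty J$ means that
$(I\parallel T_\alpha,I\parallel F_\alpha)<(J\parallel T_\alpha,J\parallel F_\alpha)$ at the first
$\alpha$ where these pairs differ.

The next theorem is the result of~\cite{RW05}; see~\cite{Lud11,ER15} for richer bodies. We include
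a proof in order to have it for every $B$, and to identify the model just defined with theirs.

\begin{theorem}\label{rw}
Over the scale $\kappa^+$, the interpretation $M_P$ is the $\sqsubseteq_\infty$-least model of $P$
and a fixpoint of $T_P$. This remains true if bodies may be infinite sets of literals, evaluated by
greatest lower bounds.
\end{theorem}
\begin{proof}
The two lemmas hold for infinite bodies as well, because a body is above $F_x$ exactly when all its
literals are at least $F_{x+1}$. For $I=M_P$, conditions (T) and (F) say that $X_\alpha$ is
$\overline{Y_{<\alpha}}$-closed and that $\overline{Y_\alpha}$ is $X_{<\alpha}$-closed. So $M_P$ is
a model. If $N$ is another model, Lemma~\ref{step} applies at the first level where they differ,
and gives $M_P\sqsubset_\infty N$.

Since $M_P$ is a model, $M_P(p)$ is an upper bound of the bodies for $p$. If $M_P(p)=T_\alpha$,
then $p\in\Gamma(\overline{Y_{<\alpha}})$, so one of these bodies is at least $T_\alpha$. If
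$M_P(p)=0$, then $p\in\Gamma(X_\delta)=\overline{Y_\delta}$, so one of them has no false literal.
If $M_P(p)=F_\alpha$, then for each $\beta<\alpha$ we have $p\in\Gamma(X_{<\beta})$, so one of them
is above $F_\beta$. In each case the upper bound is the least one.
\end{proof}

\section{Ordering Interpretations by Shape}\label{shapes}
We now define an ordering that works over every scale, well-ordered or not.

\begin{definition}
The \emph{shape} of $I$ consists of its collapse and the preorder
$\ord(I(p))\leq\ord(I(q))$ on atoms. We write $I\approx J$ if $I$ and $J$ have the same shape.

A set $C\subseteq B$ is an \emph{initial part} of $I$ if no atom of $C$ has the value $0$, and
$\ord(I(p))<\ord(I(q))$ for all $p\in C$ and $q\notin C$. We say that $I$ and $J$ \emph{agree on}
$C$ if $C$ is an initial part of both, and their shapes have the same restriction to $C$.
\end{definition}

The initial parts of an interpretation are linearly ordered by inclusion.

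\begin{definition}
For an initial part $C$ of $I$, let
\[
\nxt(I,C)=\left\{\begin{array}{ll}
(\emptyset,\emptyset) & \mbox{if every atom outside $C$ has the value $0$,}\\
(I\parallel T_x,\,I\parallel F_x) & \mbox{if $x\in L$ is the least level used outside $C$,}\\
\top & \mbox{otherwise,}
\end{array}\right.
\]
where $\top$ is a new element above all pairs. We write $I\prec J$ if $I$ and $J$ agree on some
$C$ with $\nxt(I,C)<\nxt(J,C)$.
\end{definition}

In Example~\ref{phantom} we have $\nxt(N,\emptyset)=\top$, so the intended model precedes $N$.

\begin{lemma}\label{order}
The relation $\prec$ is irreflexive and transitive, and it depends only on shapes.
\end{lemma}
\begin{proof}
Only transitivity needs an argument. Suppose that two interpretations agree on $D$, and that
$C\subsetneq D$ is an initial part of one of them. Then they agree on $C$. They also have the same
value of $\nxt$ at $C$, since this value is determined by the shape on the non-empty set
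$D\setminus C$.

Now let $C$ witness $I\prec J$, and let $D$ witness $J\prec K$. Both are initial parts of $J$, so
they are comparable. If $C=D$, this set witnesses $I\prec K$. Otherwise, by the previous paragraph,
the smaller of the two does.
\end{proof}

\begin{theorem}\label{shapeleast}
Let $L$ be any scale, and let $M:B\to V_L$ have the shape of $M_P$. Then every model $N:B\to V_L$
of $P$ satisfies $M\prec N$ or $M\approx N$.
\end{theorem}
\begin{proof}
Put $C_\alpha=X_{<\alpha}\cup Y_{<\alpha}$. For $\alpha\leq\delta$ this is an initial part of $M$,
and $\nxt(M,C_\alpha)=\Delta_\alpha$. Assume that $M\prec N$ fails. We show, by induction on
$\alpha\leq\delta$, that $M$ and $N$ agree on $C_\alpha$ and that
$\nxt(N,C_\alpha)=\Delta_\alpha$.

Agreement is trivial for $\alpha=0$, and it passes to unions at limits. For $\alpha=\beta+1$ it
follows from agreement on $C_\beta$ and from $\nxt(N,C_\beta)=\Delta_\beta$. It now suffices to
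prove $\Delta_\alpha\leq\nxt(N,C_\alpha)$, because a strict inequality would give $M\prec N$.
There are three cases.

\emph{Case 1:} $\nxt(N,C_\alpha)=\top$. There is nothing to prove.

\emph{Case 2:} $N$ uses a least level $x$ outside $C_\alpha$. By agreement,
$[N>T_x]=X_{<\alpha}$ and $[N<F_x]=Y_{<\alpha}$. Lemma~\ref{step} gives the inequality.

\emph{Case 3:} $N$ is $0$ outside $C_\alpha$. Then $[N>0]=X_{<\alpha}$ and $[N<0]=Y_{<\alpha}$. A
finite body with only true literals is true, and then so is its head. Hence $X_{<\alpha}$ is
$\overline{Y_{<\alpha}}$-closed. So $X_\alpha=X_{<\alpha}$, which gives
$\Delta_\alpha\leq(\emptyset,\emptyset)$.

For $\alpha=\delta$ we obtain that $M$ and $N$ agree on $C_\delta$ and are both $0$ outside it.
Thus $M\approx N$.
\end{proof}

It remains to break ties between interpretations of the same shape.

\begin{definition}
Let $\mathcal S$ be a set of interpretations. We write $I\sqsubseteq_{\mathcal S}J$ if $I=J$, or
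$I\prec J$, or else $I\approx J$ with $I\in\mathcal S$ and $J\notin\mathcal S$.
\end{definition}

By Lemma~\ref{order}, this is a partial order.

\begin{lemma}\label{arith}
If $B$ is countable, $V_L$ is computable and $\mathcal S$ is arithmetical, then
$\sqsubseteq_{\mathcal S}$ is arithmetical.
\end{lemma}
\begin{proof}
The only set quantifier is the one over $C$ in the definition of $I\prec J$. A witness $C$ has
$\nxt(I,C)\neq\top$. So it is either $B$, or $\{q\mid\ord(I(q))<\ord(I(p))\}$ for some atom $p$.
The quantifier can therefore be replaced by one over atoms.
\end{proof}

\section{Construction of the Minimum Model}\label{construction}
For infinite $B$ we have to choose a scale and a set $\mathcal S$ that serve all programs at once.
Call a strictly increasing map $e:\delta\to L$ \emph{tight} if it sends $0$ to the least element of
$L$ (when $\delta>0$), and $e(\alpha+1)=e(\alpha)+1$ whenever $\alpha+1<\delta$. If $I$ uses only
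levels below $\delta$, we write $eI$ for the result of replacing each level $\alpha$ by
$e(\alpha)$.

\begin{lemma}\label{transfer}
Let $P$ have depth $\delta$ and let $e:\delta\to L$ be tight. If $eM_P$ is the only member of
$\mathcal S$ with the shape of $M_P$, then it is the $\sqsubseteq_{\mathcal S}$-least model of $P$
over $L$. It collapses to the well-founded model.
\end{lemma}
\begin{proof}
If $\delta$ is a successor, extend $e$ by $e(\delta)=e(\delta-1)+1$. The induced map on truth
values preserves the order and the top value, and it commutes with negation on the values that
$M_P$ takes. Since bodies are finite, $eM_P$ is a model. The rest follows from
Theorem~\ref{shapeleast}.
\end{proof}

\subsection{Countable Programs}
Let $B=\{p_0,p_1,\ldots\}$, and let $\mathbb D$ be the set of dyadic rationals in $[0,1)$. Take
$L=\mathbb D\times\mathbb N$, ordered lexicographically. This is a scale, with
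$(d,k)+1=(d,k+1)$, and $V_L$ is computable.

Given $I$, let $U$ be the set of levels that it uses. For each $n$ with $I(p_n)\neq0$, let $d_n$ be
the first coordinate of $\ord(I(p_n))$. Let $D_n$ consist of $0$, $1$ and the $d_m$ with $m<n$.
Call $I$ \emph{standard} if:
\begin{enumerate}
\item[(S1)] $x+1\in U$ whenever $x,y\in U$ and $x<y$;
\item[(S2)] $(0,0)\in U$ and $(d,0)\in U$ whenever $(d,k)\in U$;
\item[(S3)] each $d_n$ belongs to $D_n$ or is the midpoint of two consecutive elements of $D_n$.
\end{enumerate}
Condition (S3) is Cantor's method of embedding a countable order in the rationals.

\begin{theorem}\label{countable}
Let $\mathcal S$ be the set of standard interpretations. Over $\mathbb D\times\mathbb N$, every
program has a $\sqsubseteq_{\mathcal S}$-least model, and it collapses to the well-founded model.
The ordering $\sqsubseteq_{\mathcal S}$ is arithmetical.
\end{theorem}
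\begin{proof}
Conditions (S1)--(S3) are arithmetical, so Lemma~\ref{arith} applies. The interpretations with the
shape of $M_P$ are the $eM_P$ with $e:\delta\to L$ strictly increasing. By Lemma~\ref{transfer}, it
suffices to show that exactly one $e$ gives a standard interpretation, and that this $e$ is tight.

Condition (S1) says that $e(\alpha+1)=e(\alpha)+1$ whenever $\alpha+1<\delta$. Given this, (S2)
says that $e(0)=(0,0)$ and that $e$ sends limit ordinals to levels of the form $(d,0)$. Indeed, if
$e(\alpha)=(d,k)$ and $e(\beta)=(d,0)$, then $\alpha=\beta+k$. So (S1) and (S2) hold exactly when
\[
e(\omega\xi+k)=(g(\xi),k)
\]
for a strictly increasing $g$ with $g(0)=0$. Every such $e$ is tight.

Say that an atom lies in block $\xi$ if its level in $M_P$ is $\omega\xi+k$ for some $k$. Go
through $p_0,p_1,\ldots$ in turn. Suppose that $p_n$ is the first atom in a block $\xi\neq0$. The
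position of $\xi$ among block $0$ and the blocks met earlier confines $g(\xi)$ to the open interval
between two consecutive elements of $D_n$. Condition (S3) says that $g(\xi)$ is the midpoint of
this interval. This recursion defines exactly one $g$, and it is strictly increasing.
\end{proof}

\begin{example}
Take the clauses ${\tt p}_{n+1}\leftarrow\mysim{\tt p}_n$ and ${\tt q}\leftarrow{\tt p}_{2n}$ for
$n\geq0$. In $M_P$, the atom ${\tt p}_n$ has level $n$ and ${\tt q}$ has the value $F_\omega$. In
the new least model, ${\tt p}_n$ has level $(0,n)$ and ${\tt q}$ has the value $F_{(1/2,0)}$. The
bodies for ${\tt q}$ have no least upper bound, so this semantics is not supported.
Theorem~\ref{lowersupported} shows that no countable domain can avoid this.
\end{example}

\subsection{Finite First-Order Programs}
Here we use two classical results. Let $\ck$ be the least non-computable ordinal.
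Harrison~\cite{Har68} proved that there is a computable linear order $H$ with an initial segment of
type $\ck$. Spector~\cite{Spe61} proved that the iteration of a monotone $\Pi^1_1$ operator on sets
of natural numbers closes after at most $\ck$ steps.

The lexicographic product $H\times\mathbb N$ is a scale with a computable truth domain. It also has
an initial segment of type $\ck$, and we identify this segment with the ordinals below $\ck$.

\begin{theorem}\label{harrison}
Let $\mathcal S$ be the set of interpretations whose levels form an initial segment of
$H\times\mathbb N$. For every finite first-order program $P$, the interpretation $M_P$ is the
$\sqsubseteq_{\mathcal S}$-least model of $P$ over $H\times\mathbb N$, and it is a fixpoint of
$T_P$. The ordering is arithmetical and invariant under renaming of atoms.
\end{theorem}
\begin{proof}
An atom belongs to $\Gamma(S)$ exactly when it has a finite derivation. So the monotone operator
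$(X,Y)\mapsto(\Gamma(\overline Y),\overline{\Gamma(X)})$ is arithmetical, and Spector's theorem
gives $\delta\leq\ck$. The inclusion of $\delta$ in the scale is tight. The scale has only one
initial segment of type $\delta$, so $M_P$ is the only member of $\mathcal S$ with its shape. Now
apply Lemmas~\ref{transfer} and~\ref{arith}. Neither $\prec$ nor $\mathcal S$ refers to the names
of atoms.

The fixpoint argument of Theorem~\ref{rw} carries over. For a true or undefined atom, the least
upper bound is attained by a body. For an atom with value $F_\alpha$, the values below $F_\alpha$
are the same as before.
\end{proof}

\subsection{Arbitrary Infinite Bases and Infinite Bodies}
Let $|B|=\kappa$ be infinite. It is folklore that some linear order of size $\kappa$ contains every
ordinal below $\kappa^+$. We need a continuous version. Let $K$ be the set of eventually zero
sequences $\omega\to\kappa+1$, ordered lexicographically. It has cardinality $\kappa$.

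\begin{lemma}\label{universal}
For every $\delta<\kappa^+$ there is a strictly increasing $g_\delta:\delta+1\to K$ that sends $0$
to the least element and preserves least upper bounds at limit ordinals.
\end{lemma}
\begin{proof}
According to the first entry of a sequence, $K$ splits into consecutive intervals $K_\xi$,
$\xi\leq\kappa$, each isomorphic to $K$. We use induction on $\delta$. Choose a continuous strictly
increasing sequence $(\delta_\xi)_{\xi\leq\lambda}$ from $0$ to $\delta$, with
$\lambda\leq\kappa$, in which every $\delta_{\xi+1}$ is a successor. (For $\delta>0$, take
$\lambda$ to be the cofinality of $\delta$, which is $1$ for a successor.)

Each interval $[\delta_\xi,\delta_{\xi+1})$ has type $\gamma+1$ for some $\gamma<\delta$. Map it
into $K_\xi$ by $g_\gamma$, and send $\delta$ to the least element of $K_\lambda$. Continuity
inside each interval holds by induction. Any other limit ordinal is a $\delta_\xi$ with $\xi$ a
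limit. Its image is the least element of $K_\xi$, and the earlier images are cofinal in
$\bigcup_{\zeta<\xi}K_\zeta$.
\end{proof}

Fix such a $g_\delta$ for each $\delta$. Call an interpretation over $\kappa^+$ \emph{gapless of
depth $\delta$} if it uses exactly the levels below $\delta$. A gapless interpretation is
determined by its shape, and $M_P$ is gapless.

\begin{theorem}\label{uncountable}
There is a chain semantics over $B$ whose domain is $V_L$ for a scale $L$ of size $\kappa$.
\end{theorem}
\begin{proof}
Take $L=K\times\mathbb N$, and define tight maps $e_\delta:\delta\to L$ by
$e_\delta(\omega\xi+k)=(g_\delta(\xi),k)$. Let $\mathcal S$ consist of the $e_\delta I$ with $I$
gapless of depth $\delta$, and apply Lemma~\ref{transfer}.
\end{proof}

The same number of values suffices for infinite bodies, such as those that arise from universal
quantifiers. In an incomplete chain, we say that a clause is satisfied if every lower bound of the
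values of its literals is at most the value of its head. For finite bodies this is the previous
definition.

\begin{theorem}\label{infinitary}
There is a chain semantics over $B$ with $\kappa$ values for programs with arbitrary infinite
bodies.
\end{theorem}
\begin{proof}
The true values are $T_x$ for $x\in K$, in the reverse order of $K$. The false values are $F_{xy}$
for $x\in K$ and $y\in K\cup\{\infty\}$, ordered lexicographically. The value $0$ lies between the
two groups. Put
\[
\mysim T_x=F_{x\infty},\qquad \mysim F_{xy}=T_y\ \ (y\in K),\qquad \mysim F_{x\infty}=\mysim 0=0 .
\]
Let $I$ be gapless of depth $\delta$, and let $g=g_\delta$. Obtain $I^*$ by replacing $T_\alpha$
with $T_{g(\alpha)}$ and $F_\alpha$ with $F_{g(\alpha)g(\alpha+1)}$. The map $I\mapsto I^*$ is
injective, since the shape of $I$ can be read from $I^*$. We claim that $I$ and $I^*$ satisfy the
same clauses. Each literal has the same collapse under both, which leaves three cases.

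\emph{Case 1:} some literal is false. Under both interpretations the false literals have a least
value. So the clause holds exactly when the head is at least as large as some false literal. This
is automatic unless the head is false, say $F_\alpha$ under $I$. Under both interpretations, such a
head is at least as large as an atom with $I$-value $F_\beta$ iff $\alpha\geq\beta$. It is at least
as large as the negation of an atom with $I$-value $T_\beta$ iff $\alpha>\beta$.

\emph{Case 2:} no literal is false and some literal is $0$. The body is $0$ under both.

\emph{Case 3:} all literals are true. A literal with value $T_\gamma$ under $I$ has value
$T_{g(\gamma)}$ under $I^*$. Let $\sigma\leq\delta$ be the supremum of these $\gamma$. By
continuity of $g$, the greatest lower bounds are $T_\sigma$ and $T_{g(\sigma)}$, and they compare
with the head in the same way.

Order the interpretations $I^*$ as $\sqsubseteq_\infty$ orders the $I$. Place all other
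interpretations above them, pairwise incomparable. By Theorem~\ref{rw}, $M_P^*$ is the least model
of $P$.
\end{proof}

\subsection{Finitely Many Atoms}
Let $|B|=n$. Here we save values by letting false and true levels alternate, as in Van Gelder's
construction~\cite{vG93}. The domain consists of $0$ and $v_0,\ldots,v_n$, ordered by
\[
v_0<v_2<v_4<\cdots<0<\cdots<v_3<v_1 .
\]
The values below $0$ are false and those above it are true. Put $\mysim v_i=v_{i+1}$ for $i<n$, and
$\mysim v_n=\mysim 0=0$. This negation is order-reversing.

For an interpretation $I$, let $I_i=[I\leq v_i]$ for even $i$ and $I_i=[I\geq v_i]$ for odd $i$.
Let $I_{-1}=\emptyset$. These sets determine $I$. Write $I\sqsubset J$ if, at the first $i$ with
$I_i\neq J_i$, either $i$ is odd and $I_i\subset J_i$, or $i$ is even and $I_i\supset J_i$.

\begin{theorem}\label{finite}
This is a supported chain semantics with $n+2$ truth values.
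\end{theorem}
\begin{proof}
For odd $i\leq n$, a body is at least $v_i$ iff its positive atoms lie in $I_i$ and its negated
atoms lie in $I_{i-1}$. For even $i\leq n$, a body is above $v_i$ iff its positive atoms lie outside
$I_i$ and its negated atoms lie outside $I_{i-1}$. As in Lemma~\ref{threshold}, it follows that $I$
is a model exactly when, for all $i\leq n$,
\begin{equation}\label{alt}
I_i \mbox{ is $\overline{I_{i-1}}$-closed ($i$ odd)},\qquad
\overline{I_i}\mbox{ is $I_{i-1}$-closed ($i$ even)}.
\end{equation}

Let $Z_i=X_i$ for odd $i$, $Z_i=Y_i$ for even $i$, and $Z_{-1}=Z_{-2}=\emptyset$. Then
$Z_i=\Gamma(\overline{Z_{i-1}})$ for odd $i$, and $\overline{Z_i}=\Gamma(Z_{i-1})$ for even $i$.
The sets $W_i=Z_i\setminus Z_{i-2}$ are pairwise disjoint. If $W_i=\emptyset$ for some $i\geq1$,
then $Z_{i+1}=Z_{i-1}$, and so all later $W_j$ are empty. As there are only $n$ atoms,
$W_i=\emptyset$ for $i>n$.

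Let $M$ take the value $v_i$ on $W_i$, and $0$ elsewhere. It collapses to the well-founded model.
Also $M_i=Z_i$, so $M$ is a model by~(\ref{alt}). Let $N$ be another model, and let $i$ be least
with $N_i\neq Z_i$. Then $N_{i-1}=Z_{i-1}$. By~(\ref{alt}), $Z_i\subseteq N_i$ if $i$ is odd, and
$Z_i\supseteq N_i$ if $i$ is even. Hence $M\sqsubset N$.

Finally, an atom of $Z_i$ with $i$ odd has a body that is at least $v_i$. An atom outside $Z_j$
with $j\leq n$ even has a body above $v_j$. So each value $M(p)\neq v_0$ is attained by a body for
$p$. (Take $j=i-2$ if $M(p)=v_i$ with $i$ even, and take the largest even $j\leq n$ if $M(p)=0$.)
Thus $M$ is a fixpoint of $T_P$.
\end{proof}

\section{Lower Bounds}\label{lower}
All our lower bounds come from one family of programs. The method, adding an edge that closes a
cycle, is similar in spirit to the saturation arguments for universal graphs in
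games~\cite{CFGO22}. As usual, limit ordinals count as even.

\begin{definition}
A \emph{layering} is a sequence $W=(W_i)_{i<\eta}$, $\eta\geq1$, of pairwise disjoint finite sets
of atoms, all non-empty except possibly $W_0$. A \emph{$W$-program} is a program whose clauses with
heads in $\bigcup_i W_i$ are exactly the following:
\[
\begin{array}{ll}
f\leftarrow\mysim t & \mbox{for $f\in W_j$, $t\in W_i$, with $j$ even, $i$ odd and $i<j$;}\\
t\leftarrow\mysim f_1,\ldots,\mysim f_k & \mbox{for $t\in W_i$, with $i$ odd and
$W_{i-1}=\{f_1,\ldots,f_k\}$.}
\end{array}
\]
A \emph{ladder} is a layering whose non-empty layers are singletons $W_i=\{a_i\}$.
\end{definition}

By induction on the index, the well-founded model of a $W$-program makes the even layers false and
the odd layers true. The next lemma does not use locality.

\begin{lemma}\label{half}
In any minimum model semantics, let $M$ be the least model of a $W$-program $P$. Let $f\in W_j$ and
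$t\in W_i$, with $j$ even and $i$ odd. Then $M$ satisfies $f\leftarrow\mysim t$ if and only if
$i<j$.
\end{lemma}
\begin{proof}
If $i<j$, the clause belongs to $P$. Suppose that $i>j$ and that $M$ satisfies the clause. Let $Q$
be $P$ with this clause added. Then $M$ is a model of $Q$, and every model of $Q$ is a model of
$P$. So $M$ is the least model of $Q$, and the two programs have the same well-founded model.

For an atom $p$ in a layer, let $s(p)$ be the first stage $\alpha$ at which $p$ belongs to
$X_\alpha\cup Y_\alpha$, computed for $Q$. The definition of the stages gives two facts. If $p$ is
false and $p\leftarrow\mysim q$ is a clause, then $s(q)<s(p)$. If $p$ is true and has only one
clause, then $s(q)<s(p)$ for each atom $q$ negated in that clause.

The new clause gives $s(t)<s(f)$. If $i=j+1$, the clause for $t$ gives $s(f)<s(t)$. If $i>j+1$,
choose $t'\in W_{j+1}$ and $f'\in W_{i-1}$; then $s(f)<s(t')<s(f')<s(t)$. Either way we have a
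contradiction.
\end{proof}

\begin{theorem}\label{lowerlocal}
Every minimum model semantics over $B$ has at least $|B|+2$ truth values. If $B$ is infinite, then
infinitely many values are needed even when only finite sets of clauses are required to have the
right least model.
\end{theorem}
\begin{proof}
By locality there is a relation $R$ on $V$ such that $I$ satisfies $p\leftarrow\mysim q$ iff
$R(I(p),I(q))$. Let $M$ be the least model of a $W$-program for a ladder $W$. By Lemma~\ref{half},
for even $j$ and odd $i$,
\begin{equation}\label{R}
R(M(a_j),M(a_i))\quad\mbox{iff}\quad i<j .
\end{equation}
For even $j<j'$, taking $i=j+1$ in~(\ref{R}) shows that $M(a_j)\neq M(a_{j'})$. For odd $i<i'$,
taking $j=i+1$ shows that $M(a_i)\neq M(a_{i'})$. Atoms of different parity have different
collapses. So the atoms of a ladder have pairwise distinct values. For infinite $B$, a ladder of
length $|B|$ proves the first claim, and the finite ladders prove the second.

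Now let $|B|=n$. The program $p\leftarrow\mysim p$ requires a value that collapses to $0$. Suppose
that at most $n$ values do not collapse to $0$. Consider the ladder $a_0,\ldots,a_{n-1}$, and the
ladder $a_1,\ldots,a_n$ with $W_0=\emptyset$. The least model for each of them must take all of
these $n$ values. Let $u$ be the value of $a_0$ in the first. Since every true value occurs in that
model, (\ref{R}) shows that $R(u,w)$ fails for every true value $w$. In the second model, $u$ is
the value of some $a_j$ with $j\geq2$ even. So $R(u,w)$ holds for the value $w$ of $a_1$, which is
true. This is a contradiction.
\end{proof}

\begin{theorem}\label{lowersupported}
If $|B|=\kappa$ is infinite, every supported chain semantics over $B$ has at least $\kappa^+$ truth
values.
\end{theorem}
\begin{proof}
For each non-zero $\eta<\kappa^+$, choose a ladder $(a_i)_{i<\eta}$ in $B$. The least model $M$ of
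a corresponding program satisfies
\[
M(a_i)=\mysim M(a_{i-1})\ \ (i\mbox{ odd}),\qquad
M(a_j)=\mathit{lub}\,\{\mysim M(a_i)\mid i<j,\ i\mbox{ odd}\}\ \ (j\mbox{ even}).
\]
By induction, $M(a_i)$ is a value $w_i$ that depends only on $i$, and not on the ladder. The atoms
of a ladder have distinct values, by the previous proof. So the $w_i$ with $i<\kappa^+$ are
pairwise distinct.
\end{proof}

This completes the proof of Theorem~\ref{main}. For finite $B$ we can also drop locality, and even
truth values. A \emph{generalized semantics} consists of any partially ordered set of
``interpretations'', any satisfaction relation between these and clauses, and any map from them to
three-valued interpretations. We require only that each program has a least model, and that it is
mapped to the well-founded model. Let $c_n$ be the number of non-empty chains of subsets of an
$n$-element set. The sequence begins $3,11,51,299$.

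\begin{theorem}\label{general}
The least number of interpretations of a generalized semantics on $n$ atoms is $c_n$. In
particular, if the interpretations are functions $B\to V$, then $|V|\geq c_n^{1/n}>n/e$.
\end{theorem}
\begin{proof}
Layerings correspond bijectively to the chains $W_0\subsetneq W_0\cup W_1\subsetneq\cdots$, so
there are $c_n$ of them. Each least model in Theorem~\ref{finite} is determined by a layering.
Discarding all other interpretations gives the upper bound.

For the lower bound, attach to each layering $W$ the $W$-program whose remaining clauses are
$u\leftarrow\mysim u$, for the atoms $u$ outside the layers. These atoms are undefined in the
well-founded model. We show that the least model $M$ of this program determines $W$.

Through the well-founded model, $M$ determines the union of the even layers and the union of the
odd layers. Say that a false atom $f$ is \emph{linked} to a true atom $t$ if $M$ satisfies
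$f\leftarrow\mysim t$. Lemma~\ref{half} holds here with the same proof, and it lets us recover the
layers in turn. Suppose the layers below $k$ have been removed. If $k$ is even, $W_k$ consists of
the remaining false atoms that are linked to no remaining true atom. If $k$ is odd, $W_k$ consists
of the remaining true atoms to which all remaining false atoms are linked.

So there are at least $c_n$ interpretations. Finally, $c_n\geq n!>(n/e)^n$.
\end{proof}

\section{Discussion}\label{discussion}
The results separate two roles of the truth domain in~\cite{RW05}. To single out the well-founded
model as a least model, it is enough to record the order in which the atoms are decided, and this
takes about one value per atom. To make the model a fixpoint of $T_P$, each stage must get the same
value in all the ladder programs, and for countable programs this takes $\aleph_1$ values.

One might hope that some other domain would allow a pointwise ordering, as for definite programs.
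This is impossible once there are three atoms. Let
$P=\{{\tt q}\leftarrow,\ {\tt p}\leftarrow\mysim{\tt q}\}$ and
$Q=P\cup\{{\tt p}\leftarrow\mysim{\tt r}\}$, with least models $M$ and $N$. Suppose that
$\sqsubseteq$ is the pointwise extension of a partial order $\preceq$ on $V$. Since $N$ is a model
of $P$, we have $M({\tt p})\preceq N({\tt p})$. By locality, changing the value of ${\tt r}$ to
$M({\tt q})$ turns $M$ into a model of $Q$, so $N({\tt p})\preceq M({\tt p})$. The two values are
therefore equal. But ${\tt p}$ is false for $P$ and true for $Q$.

A computable domain and an arithmetical ordering do not make the least model computable. Being
least is a statement about all models, and hence a $\Pi^1_1$ condition. This agrees with the known
complexity of the well-founded semantics~\cite{Sch95}.

Two refinements remain open. The ordering of Theorem~\ref{countable} breaks ties through an
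enumeration of the atoms. The ordering of Theorem~\ref{uncountable} is invariant under renaming,
but it relies on the axiom of choice. We have obtained an ordering that is both arithmetical and
invariant only for finite first-order programs. Also, the negation in Theorem~\ref{infinitary} is
not order-reversing. We do not know whether a countable chain with an order-reversing negation can
serve all countable programs with infinite bodies.

\end{document}
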